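# Optimal detection of semimartingales and rough volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** To check a volatility model against high-frequency prices, we must decide whether its residuals are white noise, or hide a random signal. We find the optimal detection rates for this problem in every $L^p$ norm, $1\le p<\infty$. For semimartingale signals, which may jump and may depend on the noise, the rate is exactly $n^{-1/3}$ when $p<6$, and $(\log(n)/n)^{1/4+1/(2p)}$ when $p\ge 6$. For rough Volterra signals of Hurst index $H$, the $L^2$ rate is exactly $n^{-(2H+1)/(4H+4)}$, which is faster than $n^{-1/4}$ however rough the signal. We also find the $L^p$ rates for rough signals, up to log terms; they have a third, intermittent phase when $H<(\sqrt5-1)/4$. One multiscale test attains all of these rates.

## 1 Introduction

Models for asset prices are usually specified through their volatility. Once such a model has been fitted, we would like to know how wrong it can be without the data revealing it. Given $n$ high-frequency observations, the answer is a detection rate: the smallest error which some goodness-of-fit test will reliably find.

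The error is itself a random process. It is a semimartingale in classical models, and a rougher Volterra process in many recent ones (Gatheral et al., 2018). In either case it may react to past prices, and so to the noise under which it is observed.

Several tests are known to have polynomial rates. Dette and von Lieres und Wilkau (2003) detect errors of order $n^{-1/4}$ in $L^2$. Dette and Podolskij (2008) detect errors of order $n^{-1/2}$ in a fixed direction, and Vetter and Dette (2012) extend their method to noisy prices.

Bull (2017) reduced many such problems to the detection of a semimartingale under noise. He obtained the rate $n^{-1/4}\log(n)^{1/2}$ in supremum norm, and showed it to be optimal up to the log term. He also remarked that the lower bound in $L^2$ would be $n^{-1/3}$, but gave neither a proof nor a test attaining it.

Other optimality results replace the semimartingale assumption by a Hölder condition. This is the approach of Reiß et al. (2015) for betas, of Bibinger et al. (2017) for change points, and of Brutsche and Riepl (2026) for deterministic volatility; the last authors leave stochastic volatility as an open direction. For rough volatility, inference on the Hurst index is studied by Chong et al. (2024) and Chong and Todorov (2024). To our knowledge, the optimal $L^p$ rates against semimartingale or Volterra alternatives were not known for any finite $p$.

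In the following, we will find these rates. For example, suppose we observe
$$dX_t=b_t\,dt+\sqrt{\mu_t}\,dB_t$$
at times $t_i:=i/n$, and have a model $\mu(t,X_t)$ for $\mu_t$. The residuals $n(X_{t_{i+1}}-X_{t_i})^2-\mu(t_i,X_{t_i})$ are noisy observations of the signal $S_t=\mu_t-\mu(t,X_t)$. When $S$ is a semimartingale, we will show that the optimal rate in $L^p$ is
$$\rho_{n,p}:=\begin{cases}n^{-1/3},&p<6,\\ (\log(n)/n)^{1/4+1/(2p)},&p\ge6.\end{cases}$$
When $S$ is a Volterra process of index $H\in(0,\frac12]$, it is $n^{-e(H,p)}$ up to log terms, where
$$e(H,p):=\min\left(\frac{2H+1}{4H+4},\ \frac{2H+1/p}{2H+2},\ \frac{H+1/p}{2H+1}\right).$$
For $p\le2$ there are no log terms.

These rates cannot be read off from the regularity of the paths. At $H=0.1$, the usual $L^2$ testing exponent for $H$-Hölder functions is $2H/(4H+1)=1/7$ (Ingster and Suslina, 2003), while ours is $3/11$. At $H=\frac12$ the two $L^2$ exponents agree, but only because the first two of the following effects cancel.

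First, the signal behaves as if it had smoothness $H+\frac12$. A martingale cannot confine its movement to fine time scales; whatever it does there must either show in its local averages, or be offset by drift.

Second, a signal which reacts to the noise can erase its own traces, so that testing becomes as hard as estimation. Thus $\rho_{n,p}$ has the form of the *estimation* rate for functions with one derivative in $L^2$, with the familiar elbow at $p=6$ (Donoho et al., 1995). In particular, we will construct continuous stochastic volatility models, at distance nearly $n^{-1/3}$ from constant volatility, whose sampled prices cannot be told from Brownian motion.

Third, a rough signal can concentrate its quadratic variation in many short bursts. This gives the middle term in $e(H,p)$, which has no counterpart for functions of smoothness $H+\frac12$.

Our proofs borrow several ideas. We choose a time scale separately at each point, as Hedberg (1972) did for Sobolev functions. Our bound on fine scales by coarse ones resembles the polished-tail condition of Szabó et al. (2015), although here it is a consequence of the martingale property rather than an assumption. Two of our lower bounds subtract the observer's own filter from the signal, a device known from the innovations theorem and from insider-trading models (Fujisaki et al., 1972; Föllmer et al., 1999).

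Section 2 sets out our assumptions, with examples. Section 3 describes the test and states our results, and Section 4 contains the proofs.

## 2 Semimartingale detection problems

We begin with notation. Let $\|\cdot\|_p$ be the norm of $L^p([0,1])$. Set $h_j:=2^{-j}$ and $I_{j,k}:=h_j[k,k+1)$, for $0\le k<2^j$, and let $\bar f_{j,k}$ be the mean of a function $f$ over $I_{j,k}$. Fix $\gamma\in(0,\frac12]$, and define the levels
$$\mathcal J:=\{j: n^{1/3}\le 2^j\le n^{1-\gamma}\}.$$
The letter $C$ denotes constants depending only on $p$ and the fixed parameters in our assumptions. All limits and $O_p$ bounds are uniform over models with those parameters.

Our first assumption describes the observations.

**Assumption 1.** *On a filtered probability space, we observe*
$$Z_i=n\int_{t_i}^{t_{i+1}}S_t\,dt+\varepsilon_i+r_i,\qquad i=0,\dots,n-1,$$
*where $\|S\|_\infty=O_p(1)$. The noises $\varepsilon_i$ are $\mathcal F_{t_{i+1}}$-measurable, and for constants $\kappa>2/\gamma$ and $L$,*
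$$\mathbb E[\varepsilon_i\mid\mathcal F_{t_i}]=0,\qquad \mathbb E[|\varepsilon_i|^\kappa\mid\mathcal F_{t_i}]\le L.$$
*The remainders satisfy*
$$\max_{j\in\mathcal J,\,k}\,(nh_j)^{-1/2}\Big|\sum_{t_i\in I_{j,k}}r_i\Big|=o_p(1).\tag{1}$$
*Under the null hypothesis $H_0$, we also have $\|S\|_\infty=o_p(n^{-1/3})$ and $\mathbb E[\varepsilon_i^2\mid\mathcal F_{t_i}]\le1+o(1)$.*

Condition (1) holds whenever $|r_i|\le r_i'$, for $\mathcal F_{t_{i+1}}$-measurable variables with $\mathbb E[r_i'^2\mid\mathcal F_{t_i}]=O(n^{-1})$. Indeed, the partial sums of $r_i'-\mathbb E[r_i'\mid\mathcal F_{t_i}]$ are uniformly $O_p(1)$ by Doob's inequality, so the left side of (1) is $O_p(n^{-1/6}+n^{-\gamma/2})$.

In applications we have a volatility-like process $\mu_t$ with noisy observations $Y_i$, and a covariate $X_t$ with estimates $\widehat X_i$. Given a Lipschitz model $\mu(\theta,t,x)$ and a bounded estimate $\widehat\theta$, we set
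$$Z_i:=(Y_i-\mu(\widehat\theta,t_i,\widehat X_i))/\sigma,\qquad S_t:=(\mu_t-\mu(\widehat\theta,t,X_t))/\sigma.$$
Under the null, we ask that $\widehat\theta$ be $\sqrt n$-consistent, and that the known constant $\sigma^2$ bound the conditional variances of the $Y_i$, up to $o(1)$. As usual, we take processes to be bounded after localisation. We then have the following examples.

**Jumps, noise and vol-of-vol.** Assumption 1 of Bull (2017) includes the following bounds, conditional on $\mathcal F_{t_i}$. The variable $Y_i$ has mean $\mu_{t_i}+O(n^{-1/2})$, and a bounded moment of order greater than four. For $t\in[t_i,t_{i+1}]$, the variables $\mu_t-\mu_{t_i}$, $X_t-X_{t_i}$ and $\widehat X_i-X_{t_i}$ have second moments $O(n^{-1})$. These bounds give our Assumption 1, with $\gamma=\frac12$ and $\sigma\varepsilon_i=Y_i-\mathbb E[Y_i\mid\mathcal F_{t_i}]$. Bull verifies them for local volatility, finite-variation price jumps, microstructure noise and vol-of-vol. In the last two cases, the $Y_i$ are built from $n^2$ prices.

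**Rough volatility.** Let $dX_t=b_t\,dt+\sqrt{\mu_t}\,dB_t$, with $b$ and $\mu$ bounded but otherwise arbitrary, and set $\widehat X_i:=X_{t_i}$. By Itô's formula,
$$Y_i:=n(X_{t_{i+1}}-X_{t_i})^2=n\int_{t_i}^{t_{i+1}}\mu_t\,dt+2n\int_{t_i}^{t_{i+1}}(X_t-X_{t_i})\,dX_t.$$
We take $\sigma\varepsilon_i$ to be the martingale part of the last term. It has bounded moments of all orders, so Assumption 1 holds for every $\gamma$.

We will consider two classes of alternatives. Neither restricts the dependence between signal and noise.

**Assumption 2.** *We have $S_t=S_0+\int_0^t b^S_u\,du+M_t$, where $S_0$ is $\mathcal F_0$-measurable, $b^S$ is predictable with $\|b^S\|_2\le L$, and $M$ is a càdlàg martingale with $d\langle M\rangle_t\le L^2dt$.*

The jumps of $M$ may have any activity. In our examples, Assumption 2 holds when $\mu_t$ and $X_t$ are Itô semimartingales with bounded characteristics, the model is $C^{1,2}$ in $(t,x)$, and $\widehat\theta$ is known or is fitted to earlier data.

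Our second class allows rough signals, and parameters fitted to the sample being tested.

**Assumption 3.** *Fix $0<H=H_1<\dots<H_q=\frac12$, and set $s:=H+\frac12$. We have $S=S(\widehat\theta)$, for an arbitrary random element $\widehat\theta$ of a fixed bounded set $\Theta\subset\mathbb R^d$, and $\|S(\theta)-S(\theta')\|_\infty\le L\|\theta-\theta'\|$. For each $\theta$,*
$$S(\theta)=F(\theta)+V(\theta),\qquad V_t(\theta):=\sum_{l=1}^q\int_0^t(t-u)^{H_l-1/2}\,dM^l_u(\theta).$$
*The $M^l(\theta)$ are continuous martingales with $d\langle M^l\rangle_t\le L^2dt$, and for $u\in(0,1)$,*
$$\mathbb E\sup_\theta\int_0^{1-u}(F_{t+u}(\theta)-F_t(\theta))^2\,dt\le L^2u^{2s}.\tag{2}$$

For example, let $X$ be continuous, the model be $C^{1,2}$, and
$$\mu_t=\mu_0+\int_0^t(t-u)^{H-1/2}(b'_u\,du+c'_u\,dB'_u),$$
with bounded coefficients, as in the rough Heston model after localisation. The drift terms are then $s$-Hölder, and can be placed in $F$. The case $H=\frac12$ covers continuous semimartingales.

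## 3 Multiscale detection tests

Our test asks whether the local averages of the $Z_i$ are, on each scale, no larger than we would expect from noise. Define
$$\bar Z_{j,k}:=(nh_j)^{-1}\sum_{t_i\in I_{j,k}}Z_i,\qquad \widehat T:=\max_{j\in\mathcal J}\,h_j\sum_k\exp(nh_j\bar Z_{j,k}^2/16),$$
and the critical region $C_n:=\{\widehat T>3\}$. The exponential makes $\widehat T$ sensitive both to many moderate averages and to a few large ones. It can be computed in linear time, and does not depend on $p$, $H$ or $L$.

In the following, $p\in[1,\infty)$ is fixed, and $R_n\to\infty$ is any fixed sequence.

**Theorem 1.** *Let Assumption 1 hold.*

1. *Under $H_0$, we have $\mathbb P[C_n]\to0$.*
2. *Given also Assumption 2, let $E_n:=\{\|S\|_p\ge R_n\rho_{n,p}\}$. Then $\mathbb P[E_n\setminus C_n]\to0$.*

The same test also detects rough signals.

**Theorem 2.** *Let Assumptions 1 and 3 hold. We have $\mathbb P[E_n\setminus C_n]\to0$ for each of the events:*

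1. *$E_n:=\{\|S\|_2\ge R_nn^{-(2H+1)/(4H+4)}\}$; and*
2. *$E_n:=\{\|S\|_p\ge n^{-e(H,p)}\log(n)^c\}$, for a large enough constant $c$, provided $\gamma\le2H/(2H+1)$.*

The middle term of $e(H,p)$ is strictly the smallest when
$$\frac2{1-2H}<p<\frac1{2H^2},\tag{3}$$
a range which is non-empty precisely when $H<(\sqrt5-1)/4$. For larger $H$, there is a single elbow, at $p=4H+4$.

We next show that these rates cannot be improved, even if the parameter is known.

**Theorem 3.** *Let $\delta_n\to0$, let $L$ be large enough, and consider one of the events:*

1. *$E_n:=\{\|S\|_p\ge\delta_n\rho_{n,p}\}$, under Assumptions 1 and 2; or*
2. *$E_n:=\{\|S\|_p\ge\delta_nn^{-e(H,p)}\}$, under Assumptions 1 and 3.*

*There are alternatives with $\mathbb P[E_n]\to1$, under which the law of the data is within total variation $o(1)$ of its law under a fixed null model. Hence no critical regions $C_n'$ satisfy both $\limsup_n\mathbb P[C_n']<1$ under $H_0$, and $\mathbb P[E_n\setminus C_n']\to0$ uniformly over the alternatives.*

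*In case 1, and in case 2 outside the range (3), the data can be taken to be the prices $X_{t_i}$, where $dX_t=\sqrt{\mu_t}\,dB_t$, and $\mu=1$ under the null. In case 1, we can further take $\mu$ continuous, with bounded drift.*

We have thus found the optimal rates for both classes. As $C_n$ has asymptotic size zero, we may also add it to the critical region of Bull (2017), when his assumptions hold. The resulting test keeps its size, and has the power of both.

We note three limits to these results. With in-sample parameter estimates, we require continuous martingale parts, and lose log terms when $p>2$. In the range (3), our lower bound is proved for Gaussian noise, rather than for prices; likewise, we give no separate lower bounds for the microstructure and vol-of-vol examples. Finally, our critical value is conservative, and we make no claims about finite-sample performance.

## 4 Proofs

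We state four lemmas in Section 4.1, deduce the theorems in Section 4.2, and prove the lemmas in Section 4.3.

### 4.1 Technical results

Our first lemma removes the noise from the problem.

**Lemma 1.** *Let Assumption 1 hold. Under $H_0$, we have $\mathbb P[C_n]\to0$. In general, there is a constant $A$ such that $\mathbb P[C_n^c\setminus D_n]\to0$, where*
$$D_n:=\Big\{\max_{j\in\mathcal J}\,h_j\sum_k\exp(nh_j\bar S_{j,k}^2/A)\le3\Big\}.$$

It will therefore suffice to bound $\|S\|_p$ on $D_n$. On this event, for $j\in\mathcal J$ and $x\ge0$, we have
$$\max_k\bar S_{j,k}^2\le\frac{C\log(n)}{nh_j},\qquad h_j\sum_k\bar S_{j,k}^2\,1\{nh_j\bar S_{j,k}^2\ge x\}\le\frac{Ce^{-x/(2A)}}{nh_j}.\tag{4}$$

The next lemma shows that a semimartingale, tested against adapted weights, behaves like a function with one derivative in $L^2$.

**Lemma 2.** *Let Assumption 2 hold. Let $h(t)$ be a progressive process taking finitely many values $h_j$. Let $w_t$ be progressive, with $\|w\|_2\le R$, and $w_t=0$ when $t\ge1-h(t)$. Write $S^+_t$ for the mean of $S$ over the dyadic interval of length $h(t)$ which follows the one containing $t$. Then*
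$$\mathbb E\Big(\int_0^1w_t\,\frac{S_t^+-S_t}{h(t)}\,dt\Big)^2\le CR^2.$$

Under Assumption 3, we will instead control the quadratic variation. Fix $\theta$, and let $P_j$ replace a function by its means on the intervals $I_{j,k}$. Define
$$Q_{j,k}:=\sum_lh_j^{2H_l-1}\int_{I_{j,k}}d\langle M^l\rangle\le Ch_j^{2H},\qquad d_{j,k}^2:=\sum_{i=1}^q(\bar V_{j,k+i}-\bar V_{j,k-1})^2,$$
with $d_{j,k}:=0$ when an index is out of range.

We will use one estimate on the kernels $g^l_u(t):=(t-u)^{H_l-1/2}1_{t>u}$. For a fixed summable sequence $c_i$, and $u\in I_{j,k}$,
$$\|(g_u^l-P_jg_u^l)1_{I_{j,k+i}}\|_2\le c_ih_j^{H_l},\qquad i\ge0.\tag{5}$$
For $i\le1$, this follows by integrating $(g^l_u)^2$. For $i\ge2$, the derivative of $g_u^l$ on $I_{j,k+i}$ is $O((ih_j)^{H_l-3/2})$, and is zero if $H_l=\frac12$.

**Lemma 3.** *Fix $j$, a set of indices $\mathcal K$, and $\eta>0$, $x\ge0$, $\ell\ge1$. Outside an event of probability $C2^je^{-\ell}$, the bound $\max_kQ_{j,k}\le\eta$ implies both*
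$$\sum_{k\in\mathcal K}(Q_{j,k}-x)_+\le C\sum_{k\in\mathcal K:\,Q_{j,k}\ge x}d_{j,k}^2+C\eta\ell,\tag{6}$$
$$\|V-P_jV\|_2^2\le Ch_j\Big(\sum_kQ_{j,k}+\eta\ell\Big).\tag{7}$$

Our last lemma will be used in the lower bounds.

**Lemma 4.** *Let $dy_u=\varsigma(u,y_u)\,d\beta_u$ and $y_0=0$, for a Brownian motion $\beta$ and a $C^1$ function $\varsigma$. Suppose $|\varsigma-\varsigma_0|$, $|\partial_u\varsigma|$ and $|\partial_y\varsigma|$ are at most $\epsilon\le\frac14$, for a constant $\varsigma_0\in[\frac12,2]$. Then the law of $y_1$ is within Hellinger distance $C\epsilon$ of $N(0,\varsigma_0^2)$.*

### 4.2 Main proofs

**Proof of Theorem 1.** Part 1 is contained in Lemma 1. For part 2, we may take $p\ge2$, and must show that $\|S\|_p=O_p(\rho_{n,p})$ on $D_n$. Let $J:=\min\mathcal J$, so that $h_J\asymp n^{-1/3}$, and choose $J'\in\mathcal J$ with $h_{J'}\asymp(\log(n)/n)^{1/2}$.

We first bound the supremum of $S$. Write $h:=h_{J'}$, and let $\tau$ be the first time that $|S_t|\ge R\sqrt h$, or $1-2h$ if this is earlier. If $\|S\|_\infty>R\sqrt h$, then $|S|$ reaches $R\sqrt h$ on $[\tau,\tau+2h]$. This interval contains some $I_{J',k}$, and on $D_n$ we have $|\bar S_{J',k}|\le C\sqrt h$ by (4). So $S$ oscillates by at least $(R-C)\sqrt h$ on the interval. However, by Cauchy–Schwarz and Doob's inequality,
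$$\mathbb E\sup_{u\le2h}(S_{\tau+u}-S_\tau)^2\le Ch.$$
We deduce that on $D_n$,
$$\|S\|_\infty^2=O_p(h_{J'}).\tag{8}$$

We next choose a scale for each time. For $J\le j\le J'$, define increasing thresholds
$$a_j^2:=24A(1+j-J)/(nh_j).$$
When $|S_t|\ge a_J$, let $j(t)$ be the largest $j\le J'$ with $|S_t|\ge a_j$, and set $h(t):=h_{j(t)}$. We claim that on $D_n$,
$$\mathcal E:=\int_0^1\frac{S_t^2}{h(t)^2}\,1\{|S_t|\ge a_J\}\,dt=O_p(1).\tag{9}$$

Set $w_t:=S_t/h(t)$ when $|S_t|\ge a_J$ and $t<1-h(t)$, and $w_t:=0$ otherwise. Where $w_t\ne0$, we consider separately the cases $|S_t^+|\le|S_t|/2$ and $|S_t^+|>|S_t|/2$, and obtain
$$w_t^2\le\frac{w_t^2}2+\frac{2(S_t^+)^2}{h(t)^2}\,1\{|S_t^+|>a_{j(t)}/2\}-w_t\frac{S_t^+-S_t}{h(t)}.\tag{10}$$
On $D_n$, by (4), the middle term has integral at most
$$\sum_{j=J}^{J'}\frac2{h_j}\sum_k\bar S_{j,k}^2\,1\{|\bar S_{j,k}|>a_j/2\}\le C\sum_{j\ge J}8^{j-J}e^{-3(j-J)}\le C.$$

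Now set $w$ to zero after the time at which $\int_0^tw_u^2\,du$ reaches $R^2$. If that time occurs on $D_n$, then integrating (10) up to it shows that the integral in Lemma 2 has size at least $R^2/2-C$. By Lemma 2 and Markov's inequality, this has probability $O(R^{-2})$. The original process thus satisfies $\|w\|_2=O_p(1)$ on $D_n$.

It remains to consider the times $t\ge1-h(t)$. If $j(t)=j<J'$, then $|S_t|<a_{j+1}$. Using (8), these times therefore contribute to $\mathcal E$ at most
$$\sum_{J\le j<J'}\frac{a_{j+1}^2}{h_j}+\frac{\|S\|_\infty^2}{h_{J'}}\le\frac{C\log(n)}{nh_{J'}^2}+O_p(1)=O_p(1).$$
This proves (9).

Finally, we have
$$\|S\|_p^p\le a_J^p+\mathcal E\max\Big(\max_{J\le j<J'}h_j^2a_{j+1}^{p-2},\ h_{J'}^2\|S\|_\infty^{p-2}\Big).$$
Here $a_J\asymp n^{-1/3}$, and the last term in the maximum is $O_p(h_{J'}^{1+p/2})$. With $i:=j-J$, we also have
$$h_j^2a_{j+1}^{p-2}\asymp n^{-p/3}(1+i)^{p/2-1}2^{i(p-6)/2}.$$
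For $p<6$, this is $O(n^{-p/3})$. For $p\ge6$, it increases with $i$, and is $O(h_{J'}^{1+p/2})$. Since $\rho_{n,p}^p\asymp n^{-p/3}+h_{J'}^{1+p/2}$, the result follows. ∎

**Proof of Theorem 2.** We round $\widehat\theta$ to an $n^{-1}$-net of $\Theta$. This changes $S$ by $O(n^{-1})$, and preserves (4) with $x=0$. We will apply Lemma 3 polynomially many times, with $\ell$ a large multiple of $\log(n)$. With probability tending to one, its conclusions then hold at all points of the net, and so at $\widehat\theta$. We work on this event, and on $D_n$.

Define $\Phi_j:=\sup_\theta\sum_k(\bar F_{j,k+1}-\bar F_{j,k})^2$. By (2) and Jensen's inequality, $\mathbb E\Phi_j\le L^2h_j^{2H}$. Since $V=S-F$, we have
$$d_{j,k}^2\le C\sum_{i=-1}^q\bar S_{j,k+i}^2+f_{j,k},\qquad\sum_kf_{j,k}\le C\Phi_j,\tag{11}$$
for terms $f_{j,k}\ge0$.

For a function $f$, let $\delta_{j,k}(f)$ be the constant absolute value of $(P_{j+1}-P_j)f$ on $I_{j,k}$. We note that $\sum_k\delta_{j,k}(F)^2\le\Phi_{j+1}$. Let $J$ now be the least level with $2^J\ge n^{1/(2H+2)}$, so that $(nh_J)^{-1}\asymp h_J^{2s}$.

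*Part 1.* We first show that no single $Q_{J,k}$ is large. Choose $j\in\mathcal J$ with $h_j\asymp h_J^{1+H/2}$. As $H_l\le\frac12$, the term $Q_{J,k}$ is at most the sum of the $Q_{j,k'}$ over the subintervals of $I_{J,k}$. We apply (6) to these subintervals, with $x=0$ and $\eta=Ch_j^{2H}$. By (4) and (11),
$$\max_kQ_{J,k}\le C\,\frac{h_J}{h_j}\,\frac{\log(n)}{nh_j}+C\Phi_j+Ch_j^{2H}\log(n)=o_p(h_J^{2H}/\log(n)).$$

We may therefore apply Lemma 3 at level $J$, with $\eta=h_J^{2H}/\log(n)$. From (6), (11) and (4),
$$\sum_kQ_{J,k}\le C\Big(\sum_k\bar S_{J,k}^2+\Phi_J+h_J^{2H}\Big)=O_p(h_J^{2H}).$$
Then (7) gives $\|V-P_JV\|_2=O_p(h_J^s)$. We also have $\|P_JS\|_2\le Ch_J^s$ by (4), and
$$\|F-P_JF\|_2^2\le\sum_{j\ge J}h_j\Phi_{j+1}=O_p(h_J^{2s}).$$
Adding these bounds gives $\|S\|_2=O_p(h_J^s)$, as required.

*Part 2.* By part 1, we may take $p\ge2$. Write $\lesssim$ for an inequality which holds up to a fixed power of $\log(n)$, with probability tending to one on $D_n$. Let $J'$ be the greatest level with $2^{J'}\le n^{1/(2H+1)}$; by our condition on $\gamma$, the levels from $J$ to $J'$ lie in $\mathcal J$. We must show that
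$$\|S\|_p^p\lesssim\Upsilon:=h_J^{sp}+h_J^{2Hp+1}+h_{J'}^{Hp+1}\asymp n^{-pe(H,p)}.$$

We begin with the coefficients $\delta_{j,k}$. By Markov's inequality, $\Phi_j\lesssim j^2h_j^{2H}$ for all $j\ge1$ simultaneously. By (5), $\delta_{j,k}(V)$ is the absolute value of a stochastic integral, with quadratic variation at most $C\sum_ic_i^2Q_{j,k-i}$. Any continuous martingale $N$ started at zero satisfies
$$\mathbb P[N_1^2\ge2\ell y,\ \langle N\rangle_1\le y]\le2e^{-\ell}.$$
Take $\ell=C(j+\log(n))$, and a union bound over $j$, $k$, the net, and dyadic $y$ between $n^{-2}h_j^{2H}$ and $Ch_j^{2H}$. We obtain, for all $j\ge1$ and $k$,
$$\delta_{j,k}(V)^2\lesssim j\Big(\sum_ic_i^2Q_{j,k-i}+n^{-2}h_j^{2H}\Big).\tag{12}$$

In particular, the levels with $2^j>n^{1/H}$ contribute $\lesssim n^{-1}$ to $\|S\|_p$. Also, $\|P_JS\|_p\lesssim h_J^s$ by (4). Only $O(\log(n))$ levels remain, so it suffices to show for each of them that
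$$h_j\sum_k\delta_{j,k}(S)^p\lesssim\Upsilon.\tag{13}$$

We next bound the quadratic variation carried by unusually active intervals. Fix $i\in[J,J']$, and set $\Psi(x):=\sum_k(Q_{i,k}-x)_+$. By (6), (11) and (4), we have
$$\Psi(x)\le x_0\,\#\{k:Q_{i,k}\ge x\}+b,\qquad x=x_0,2x_0,\dots,\lceil\log_2n\rceil x_0,$$
where $x_0:=C\log(n)/(nh_i)$ and $b\lesssim h_i^{2H}$. The first term on the right is at most $\Psi(x-x_0)-\Psi(x)$, so
$$2\Psi(x)\le\Psi(x-x_0)+b.$$
Since $\Psi(0)\le Cnh_i^{2H}$, iteration gives $\Psi(\lceil\log_2n\rceil x_0)\lesssim h_i^{2H}$.

To compare different levels, define
$$v_{j,k}:=h_j^{1-2H}Q_{j,k}\le Ch_j,\qquad y(u):=1/(nu^{2H}).$$
As $H_l\ge H$, for $j\ge i$ the sum of the $v_{j,k'}$ over the subintervals of $I_{i,k}$ is at most $v_{i,k}$. Let $\lambda$ be a large multiple of $\log(n)^2$. Our bound on $\Psi$ then gives, for $J\le i\le j\wedge J'$,
$$\sum_kv_{j,k}\,1\{v_{j,k}>\lambda y(h_i)\}\lesssim h_i,\qquad\sum_kv_{j,k}\lesssim h_J.\tag{14}$$
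The second bound follows from the first at $i=j=J$, because $y(h_J)\asymp h_J^2$.

Fix $j\ge J$, and call $k$ *small* if $v_{j,k}\le\lambda y(h_{j\wedge J'})$. When $j\ge J'$, every $k$ is small, since $y(h_{J'})\asymp h_{J'}$. Group the small terms according to the thresholds $\lambda y(h_i)$ between which they lie. By (14),
$$B_j:=h_j\sum_{k\text{ small}}Q_{j,k}^{p/2}\lesssim\max_{J\le i\le j\wedge J'}\psi(h_i,h_j),$$
where
$$\psi(u,h):=u\,h^{1+(H-1/2)p}\,(y(u)\wedge h)^{p/2-1}.$$

The other terms have total $\sum Q_{j,k}\lesssim h_j^{2H}$. Using (12) and Young's inequality for convolutions, we can thus write
$$\delta_{j,k}(S)\lesssim a_k+a_k'+n^{-1},\qquad\sum_ka_k^2\lesssim h_j^{2H},\qquad h_j\sum_ka_k'^p\lesssim B_j,$$
where the $a_k$ also include $\delta_{j,k}(F)$.

If $j\ge J'$, the left side of (13) is therefore $\lesssim h_j^{Hp+1}+B_j+n^{-p}$. If $j<J'$, we also know from (4) that $\delta_{j,k}(S)\lesssim(nh_j)^{-1/2}$. The left side of (13) is then
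$$\lesssim h_j^{2H+1}(nh_j)^{1-p/2}+B_j+n^{-p}=\psi(h_j,h_j)+B_j+n^{-p}.$$

It remains to maximise $\psi(u,h)$ over $h_{J'}\le u\le h_J$ and $h\le u$. For fixed $u$, it increases for $h\le y(u)$, and is a multiple of a power of $h$ for $y(u)\le h\le u$. Its maximum is thus at $h=y(u)$ or $h=u$. Both values are multiples of powers of $u$, so are largest at $u=h_J$ or $u=h_{J'}$. At $u=h_J$ they are of order $h_J^{2Hp+1}$ and $h_J^{sp}$, while at $u=h_{J'}$ both are of order $h_{J'}^{Hp+1}$. This proves (13). ∎

**Proof of Theorem 3.** We give one construction for each term of $e(H,p)$. In case 1, we set $H:=\frac12$ and use the first two constructions. In those, $dX_t=\sqrt{\mu_t}\,dB_t$, the data are $x_i:=\sqrt n(X_{t_{i+1}}-X_{t_i})$, and we write $S=\mu-1$, ignoring the constant $\sigma$. Assumption 1 then holds as in Section 2.

*Feedback.* Define
$$m:=\lceil n^{2s/(2s+1)}\rceil,\qquad h:=m/n,\qquad a:=\omega_nm^{-1/2},\qquad\omega_n:=\delta_n^{1/2}\vee\log(n)^{-1}.$$
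Then $a\asymp\omega_nh^s$ and $na^2h=\omega_n^2$.

Let $\chi$ be smooth, even and compactly supported, with $\chi(x)=x^2/2$ on $[-1,1]$. Let $\nu$ be standard Gaussian, with density $\phi$. Define $g(x)$ by subtracting a constant from $\log(n)^2\chi(x/\log(n))$, so that $\mathbb Eg(\nu)=0$. Set $G(u,x):=\mathbb Eg(x+\sqrt{1-u}\,\nu)$. We then have $G(0,0)=0$, $G(1,\cdot)=g$, $\partial_uG=-\frac12\partial_x^2G$, and
$$|G|\le C\log(n)^2,\qquad|\partial_xG|\le C(|x|\wedge\log(n)),\qquad|\partial^2_xG|\le C.$$

Divide time into blocks of length $h$. On each block, let $\xi_t$ equal an independent uniform sign, which is $\mathcal F_0$-measurable. Set
$$S_t:=w_t(\xi_t-\widehat\xi_t),\qquad w_t:=a\sin^2(\pi t/h).$$
Here $\widehat\xi$ restarts from zero on each block, and between $t_i$ and $t_{i+1}$,
$$\widehat\xi_t:=\widehat\xi_{t_i}+w_{t_i}(1-\widehat\xi_{t_i}^2)\,G\big(n(t-t_i),\sqrt n(X_t-X_{t_i})\big).$$
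For large $n$ we have $|aG|\le\frac12$, so $|\widehat\xi|\le1$ and $|S|\le2a$. On each interval, $X$ then solves an equation with Lipschitz coefficients. The signal is continuous, as $w$ vanishes when $\widehat\xi$ restarts.

Within blocks, Itô's formula gives
$$d\widehat\xi_t=w_{t_i}(1-\widehat\xi_{t_i}^2)\big(\sqrt n\,\partial_xG\,dX_t+\tfrac n2S_t\,\partial_x^2G\,dt\big).$$
The drift of $S$ is thus $O(a/h+na^3)=O(h^{s-1})$. Its quadratic variation has rate $O(na^4\log(n)^2)=o(1)$, and mean rate $O(na^4)=O(h^{2s-1})$. When $s=1$, this gives Assumption 2, with bounded drift.

For Assumption 3, let $M^q$ be the martingale part of $S$, and $F:=S-M^q$. Then $\mathbb E(F_{t+u}-F_t)^2$ is $O(u^2h^{2s-2})$ for $u\le h$, and $O(a^2+uh^{2s-1})$ for $u>h$. Both bounds are $O(u^{2s})$.

The equation for $\widehat\xi$ also gives $\mathbb E|\widehat\xi_t|\le C\omega_n\to0$. Hence, with probability tending to one,
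$$\|S\|_p\ge\int_0^1w_t(1-|\widehat\xi_t|)\,dt\ge a/4\ge\delta_nn^{-s/(2s+1)}.$$

We now compare the data with an ideal model. In this model, given the signs and the earlier data, $x_i$ has density $\phi(x)(1+S_{t_i}g(x))$, where $S_{t_i}$ is the same function of these variables as before.

Set $\epsilon:=a^2\log(n)^2$. By Lemma 4, the true conditional law of $x_i$ is within Hellinger distance $C\epsilon$ of $N(0,1+S_{t_i})$. Furthermore, $|g(x)|\le C(1+x^2)$, and $g$ is within $O(n^{-1})$ of $(x^2-1)/2$ in $L^2(\phi)$. Expanding square roots, the law $N(0,1+S_{t_i})$ is thus within $C\epsilon$ of the ideal one. The Hellinger affinity of the two models is therefore at least $(1-C\epsilon^2)^n$. This tends to one, as $s>\frac12$.

In the ideal model, we claim that $\widehat\xi_{t_i}=\mathbb E[\xi_{t_i}\mid x_0,\dots,x_{i-1}]$. This holds at the start of each block. If it holds at $t_i$, then $S_{t_i}$ has conditional mean zero, so $x_i$ has conditional density $\phi$. By Bayes' rule, the new posterior mean of the sign is
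$$\mathbb E[\xi_{t_i}(1+S_{t_i}g(x))\mid x_0,\dots,x_{i-1}]\Big|_{x=x_i}=\widehat\xi_{t_i}+w_{t_i}(1-\widehat\xi_{t_i}^2)g(x_i),$$
which proves the claim. The ideal data are thus independent standard Gaussians, exactly as under the null.

*One burst.* Choose $h\in n^{-1}\mathbb N$ with $nh^{2H+1}\sim\frac14\log(n)$. Let $k^*$ be uniform on the $N:=\lfloor1/h\rfloor$ complete blocks, and set
$$S_t:=h^H\beta((t/h-k^*)_+).$$

If $H<\frac12$, let $\beta$ be a fixed non-zero smooth function, supported in $[0,1]$, with $|\beta|\le1$. Then $F:=S$ satisfies (2).

If $H=\frac12$, let $\beta$ be an independent Brownian motion. We stop it on reaching $\pm1$, or on returning to zero after reaching $\pm\eta$. The signal is then a continuous martingale with $d\langle S\rangle_t\le dt$. As $\eta\to0$, the probability that $\beta$ is absorbed at zero by time one tends to one. For fixed $\eta$, the norm $\|\beta\|_p$ is almost surely positive. Letting $\eta\to0$ slowly enough, we thus have in both cases that, with probability tending to one, $\beta$ is supported in $[0,1]$, and
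$$\|S\|_p=h^{H+1/p}\|\beta\|_p\ge\delta_n(\log(n)/n)^{(H+1/p)/(2H+1)}.$$

Condition on such a path $\beta$. The likelihood ratio against the null is then an average of $N$ independent terms, one for each value of $k^*$. Under $N(0,1)$, the likelihood ratio of $N(0,1+z)$ has second moment $(1-z^2)^{-1/2}$, which is at most $e^{z^2}$ for small $z$. The $\chi^2$ divergence is therefore at most $\exp(nh^{2H+1})/N\to0$.

*Many bursts.* It remains to treat the range (3), where $H<\frac12$ and $2H+1/p<s$. We take $\varepsilon_i:=\sqrt n(W_{t_{i+1}}-W_{t_i})$, for a Brownian motion $W$. Choose a dyadic block length $h\asymp n^{-1/(2H+2)}$, and define
$$K(x):=x^{H-1/2}\chi_0(x/h)1_{x>0},$$
where $\chi_0$ is smooth, equal to one on $[0,\frac18]$, and zero beyond $\frac14$.

We build a martingale $M$ independently on each block, and independently of $W$. It is constant until a time $\tau$, uniform on the first quarter of the block, and then moves as a Brownian motion for time $h^2$. We stop it early if $n\|\int_\tau^tK(\cdot-y)\,dM_y\|_2^2$ reaches a constant $R$. As $nh^2\|K\|_2^2\le C$, Doob's inequality lets us choose $R$ so that early stopping has probability at most $\frac12$.

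Set $U_t:=\int_0^tK(t-y)\,dM_y$. This process is independent between blocks, and on each block $n\int U^2\le R$. Moreover,
$$\mathbb E[d\langle M\rangle_y/dy]\le4h,\qquad\mathbb EU_t^2\le Ch^{2s}.$$
Without early stopping, $h^{-2H}U_{\tau+h^2u}$, $u\in[0,1]$, is a Gaussian process whose law does not depend on $n$. Each block thus contributes at least a constant times $h^{2Hp+2}$ to $\|U\|_p^p$, with probability at least $\frac14$. By the law of large numbers, $\|U\|_p\ge h^{2H+1/p}/C$ with probability tending to one.

Let $\mathcal Y_t$ be the filtration of $Y_t:=\int_0^tU_x\,dx+n^{-1/2}W_t$, and define
$$\widehat U_t:=\mathbb E[U_t\mid\mathcal Y_t],\qquad S:=U-\widehat U,\qquad\Sigma(t,x):=\operatorname{Cov}[U_t,U_x\mid\mathcal Y_x].$$
We use two results of Fujisaki et al. (1972). The innovation $\widetilde W_t:=W_t+\sqrt n\int_0^tS_x\,dx$ is a $\mathcal Y_t$-Brownian motion; and the filtering equation, applied to the fixed variable $U_t$, gives
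$$\widehat U_t=\sqrt n\int_0^t\Sigma(t,x)\,d\widetilde W_x.\tag{15}$$
By the first, the data $Z_i:=n\int_{t_i}^{t_{i+1}}S_t\,dt+\varepsilon_i$ are exactly independent standard Gaussians.

To study $\widehat U$, let $\Xi\ge0$ be a function of the variables used to build $M$ on the block containing $x$. We claim that for each $r\ge1$,
$$\|\mathbb E[\Xi\mid\mathcal Y_x]\|_{L^r(\mathbb P)}\le C_r\,\mathbb E\Xi.\tag{16}$$
Indeed, let $\mathbb E'$ average over those variables with $Y$ fixed, and set $\Lambda:=\exp(n\int U\,dY-\frac n2\int U^2)$, integrating over the block up to time $x$. By Bayes' rule, the conditional mean is $\mathbb E'[\Xi\Lambda]/\mathbb E'[\Lambda]$.

Consider the measure under which $\sqrt nY$ is Brownian. For each fixed path $U$, the variables $\Lambda^{\pm1}$ have bounded moments of all orders, since $n\int U^2\le R$. Minkowski's inequality then bounds the $L^r$ norms of $\mathbb E'[\Xi\Lambda]$ by $C_r\mathbb E\Xi$. Jensen's inequality bounds those of $\mathbb E'[\Lambda]^{\pm1}$ by $C_r$. As $\mathbb E'[\Lambda]$ is the density of the true law, (16) follows from Hölder's inequality.

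In particular, $\Sigma(x,x)$ and $\widehat U_x^2$ have all $L^r(\mathbb P)$ norms $O(h^{2s})$. Thus $\|\widehat U\|_p=O_p(h^s)$, and $\|S\|_p\ge h^{2H+1/p}/C$ with probability tending to one. We also have $\|U\|_\infty$ bounded in mean, by Kolmogorov's criterion, so $\|S\|_\infty=O_p(1)$ by Doob's inequality.

We must finally check Assumption 3. By (15),
$$S_t=\int_0^t(t-y)^{H-1/2}dM_y-M'_t+F_t,\qquad M_t':=\sqrt n\int_0^t\Sigma(x,x)\,dW_x,$$
where $F:=F^1-F^2-F^3$, and
$$\begin{aligned}
F^1_t&:=\int_0^t\big(K(t-y)-(t-y)^{H-1/2}\big)\,dM_y,\\
F^2_t&:=n\int_0^t\Sigma(x,x)S_x\,dx,\\
F^3_t&:=\sqrt n\int_0^t(\Sigma(t,x)-\Sigma(x,x))\,d\widetilde W_x.
\end{aligned}$$
For $u>h$, we bound the increments of $S$ and of the two martingale terms separately. This gives
$$\mathbb E(F_{t+u}-F_t)^2\le C(h^{2s}+hu^{2H}+h^{2H}u)\le Cu^{2s}.$$

Now let $u\le h$. The kernel of $F^1$ has derivative $O((x+h)^{H-3/2})$. Also, $\mathbb E[S_x^2\mid\mathcal Y_x]=\Sigma(x,x)$. The increments of $F^1$ and $F^2$ thus both have second moments $O(u^2h^{2s-2})=O(u^{2s})$.

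For $F^3$, we have
$$F^3_{t+u}-F^3_t=\sqrt n\int_0^{t+u}\operatorname{Cov}[\Delta_x,U_x\mid\mathcal Y_x]\,d\widetilde W_x,$$
where
$$\Delta_x:=\int_0^x\big(K(t+u-y)-K(t\vee x-y)\big)\,dM_y$$
is the mean of $U_{t+u}-U_{t\vee x}$ given $\mathcal F_x$. This variable depends only on the block containing $x$. Since $|K'(x)|\le Cx^{H-3/2}$,
$$\mathbb E\Delta_x^2\le Ch\min\big(u^{2H},\,u^2(t-x)_+^{2H-2}\big),\qquad\int_0^{t+u}\mathbb E\Delta_x^2\,dx\le Chu^{2s}.$$
By Cauchy–Schwarz and (16), the covariance has second moment at most $Ch^{2s}\mathbb E\Delta_x^2$. Hence
$$\mathbb E(F^3_{t+u}-F^3_t)^2\le Cnh^{2s+1}u^{2s}\le Cu^{2s},$$
and (2) holds.

The integrand of $M'$ has all $L^r(\mathbb P)$ norms $O(h^H)$. Truncating it at one thus changes $S$ by $O_p(n^{-1})$ in supremum norm. We place this change in the remainders $r_i$, which leaves the data unaltered. Assumptions 1 and 3 then hold.

In all three constructions, any critical regions satisfy $\mathbb P[E_n\setminus C_n']\ge1-\mathbb P_0[C_n']-o(1)$, where $\mathbb P_0$ is the null law. The result follows. ∎

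### 4.3 Technical proofs

**Proof of Lemma 1.** Choose $\gamma'\in(1/\kappa,\gamma/2)$. With probability tending to one, all $|\varepsilon_i|\le n^{\gamma'}$. Let $\varepsilon_i'$ be $\varepsilon_i1\{|\varepsilon_i|\le n^{\gamma'}\}$ less its conditional mean, which is $O(n^{\gamma'-1})$. Define
$$\zeta_{j,k}:=(nh_j)^{-1/2}\sum_{t_i\in I_{j,k}}\varepsilon_i'.$$
Using (1), and $\|S\|_\infty=O_p(1)$ at the ends of each interval, we have uniformly that
$$(nh_j)^{1/2}\bar Z_{j,k}=(nh_j)^{1/2}\bar S_{j,k}+\zeta_{j,k}+o_p(1).\tag{17}$$

The $\varepsilon_i'$ have conditional variances at most $v+o(1)$, for a constant $v\ge1$, with $v=1$ under $H_0$. Freedman (1975) showed that a martingale with increments bounded by $b$, and total conditional variance at most $v'$, exceeds $x$ in size with probability at most $2\exp(-x^2/(2v'+2bx/3))$. Here $b=O(n^{\gamma'-\gamma/2})$. So for large $n$, conditionally on the past,
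$$\mathbb P[|\zeta_{j,k}|>x]\le2e^{-x^2/(3v)},\qquad x\le\log(n).$$

In particular, all $|\zeta_{j,k}|\le\log(n)$ with probability tending to one. Integrating the tail bound, the variables $\exp((|\zeta_{j,k}|\wedge\log(n))^2/(8v))$ have conditional means at most $2.2$, and conditional second moments at most $7$. By Chebyshev's inequality,
$$\max_{j\in\mathcal J}\,h_j\sum_k\exp(\zeta_{j,k}^2/(8v))\le2.5,$$
outside an event of probability $o(1)+C\sum_{j\in\mathcal J}h_j\to0$.

Under $H_0$, (17) gives $nh_j\bar Z_{j,k}^2\le2\zeta_{j,k}^2+o_p(1)$, so $\widehat T\le2.5+o_p(1)$. In general, it gives $nh_j\bar S_{j,k}^2\le3nh_j\bar Z_{j,k}^2+3\zeta_{j,k}^2+1$, with probability tending to one. Take $A:=96v$. When $\widehat T\le3$, Cauchy–Schwarz then bounds the averages defining $D_n$ by $e^{1/96}\sqrt{7.5}<3$. ∎

**Proof of Lemma 2.** Let $I(t)$ be the interval defining $S_t^+$. We have
$$S_t^+-S_t=\int_{(t,1]}\vartheta(t,u)\,dS_u,\qquad\vartheta(t,u):=|I(t)\cap[u,1]|/h(t).$$
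The function $\vartheta(t,\cdot)$ is $\mathcal F_t$-measurable, lies in $[0,1]$, and vanishes beyond $t+2h(t)$. By the stochastic Fubini theorem, our integral equals $\int_0^1G_u\,dS_u$, for the predictable process
$$G_u:=\int_0^uw_t\,\vartheta(t,u)\,h(t)^{-1}\,dt.$$

For $f\in L^2$, with Hardy–Littlewood maximal function $f^*$, we have
$$\int|Gf|\le2\int|w|f^*\le C\|w\|_2\|f\|_2.$$
Hence $\|G\|_2\le CR$. We conclude by applying Cauchy–Schwarz to the drift of $S$, and Itô's isometry to its martingale part. ∎

To prove Lemma 3, we will need exponential bounds for sums of squared martingales.

**Lemma 5.** *Consider finitely many continuous Hilbert-valued martingales, run between successive stopping times on non-overlapping intervals. Let them have terminal values $N_k$, and total scalar quadratic variations $x_k\le\eta$. With probability at least $1-e^{-\ell}$,*
$$\sum x_k\le2\sum\|N_k\|^2+8\eta\ell.$$
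*If each starts from zero, then with probability at least $1-e^{-\ell}$,*
$$\sum\|N_k\|^2\le2\sum x_k+4\eta\ell.$$

**Proof.** Consider one such martingale $N$, with running quadratic variation $x$. We have $d\|N\|^2=2(N,dN)+dx$, and the quadratic variation of $(N,dN)$ is at most $\|N\|^2dx$. Set $\lambda:=1/(4\eta)$, and
$$a_-(x):=\lambda/(2-2\lambda x),\qquad a_+(x):=2\lambda/(1+4\lambda x).$$
Then $a_\pm'=\mp2a_\pm^2$, and on $[0,\eta]$ we have $\lambda/2\le a_-\le\lambda\le a_+\le2\lambda$. By Itô's formula, the processes
$$\exp(\lambda x/2-a_-(x)\|N\|^2),\qquad\exp(a_+(x)\|N\|^2-2\lambda x)$$
are supermartingales.

The first starts from at most one. Thus, conditionally on the start of the interval, $\exp(\lambda x_k/2-\lambda\|N_k\|^2)$ has mean at most one. If $N$ starts from zero, the same holds for $\exp(\lambda\|N_k\|^2-2\lambda x_k)$. We multiply over $k$, and apply Markov's inequality. ∎

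**Proof of Lemma 3.** We drop the index $j$. Stop the $M^l$ when the running value of some $Q_k$ first exceeds $\eta$. This changes nothing on the event of interest, so we may assume that all $Q_k\le\eta$.

To prove (6), fix $k$ with all indices in range. For $t\ge kh$, consider the conditional mean given $\mathcal F_t$ of the vector $(\bar V_{k+i}-\bar V_{k-1})_{i=1}^q$. This is a martingale, which ends at time $(k+q+1)h$ with norm $d_k$. Its increments are
$$\Gamma(t/h-k)\,(h^{H_l-1/2}dM_t^l)_{l=1}^q,\qquad\Gamma_{il}(z):=\int_i^{i+1}(y-z)^{H_l-1/2}1_{y>z}\,dy.$$

The matrices $\Gamma(z)$ are bounded and continuous for $z\in[0,q+1]$, and we claim they are invertible for $z\in[0,1]$. Otherwise, a non-trivial combination of the powers $(y-z)^{H_l-1/2}$ would integrate to zero on $q$ consecutive unit intervals, and so have a zero inside each. But such a combination of $q$ distinct powers has at most $q-1$ zeros with $y>z$. By compactness, the singular values of $\Gamma(z)$ are therefore bounded below on $[0,1]$.

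Start our martingale when the running value of $Q_k$ reaches $x$. If this has not happened by the end of $I_k$, use the zero martingale instead. The quadratic variation then lies between $(Q_k-x)_+/C$ and $C\eta$, and the terminal norm is $d_k1\{Q_k\ge x\}$. Within each residue class of $k$ modulo $q+1$, these martingales run on non-overlapping intervals. We apply the first bound of Lemma 5 to each class. The $q+1$ indices out of range contribute at most $(q+1)\eta$, so (6) follows.

To prove (7), write $V-P_jV=\sum_{i\ge0}\sum_kN_{k,i}$, for the $L^2$-valued integrals
$$N_{k,i}:=\sum_l\int_{I_k}(g_u^l-P_jg_u^l)1_{I_{k+i}}\,dM_u^l.$$
By (5), $N_{k,i}$ has quadratic variation at most $Cc_i^2hQ_k$. For fixed $i$, these functions have disjoint supports. Outside an event of probability $e^{-\ell}$, the second bound of Lemma 5 thus gives
$$\Big\|\sum_kN_{k,i}\Big\|_2^2\le Cc_i^2h\Big(\sum_kQ_k+\eta\ell\Big).$$
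We take a union bound over the $2^j$ values of $i$, and sum the norms, using $\sum c_i<\infty$. ∎

**Proof of Lemma 4.** Define $\Lambda(u,y):=\int_0^y\varsigma(u,z)^{-1}dz$. By Itô's formula,
$$d\Lambda(u,y_u)=d\beta_u+(\partial_u\Lambda-\tfrac12\partial_y\varsigma)\,du,$$
and the drift is $O(\epsilon(1+|y_u|))$. By Girsanov's theorem, the law of $\Lambda(1,y_1)$ thus has relative entropy $O(\epsilon^2)$ with respect to $N(0,1)$.

The law of $y_1$ is therefore within Hellinger distance $C\epsilon$ of the density $\phi(\Lambda(1,y))/\varsigma(1,y)$. Now $\Lambda(1,y)=y(1+O(\epsilon))/\varsigma_0$. The square roots of this density and of the $N(0,\varsigma_0^2)$ density hence differ by at most $C\epsilon(1+y^2)e^{-y^2/C}$, which gives the result. ∎
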